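# A short proof of the point-free homogenization theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dang, Gorb and Jiménez Bolaños proved an abstract homogenization theorem for a skew-adjoint operator plus an oscillating bounded material law. We give a shorter proof of the whole theorem, with fewer hypotheses and with constants at least as good. One coercivity inequality gives every invertibility statement. One identity, valid on a dense set of data, gives both the qualitative limit and the rates. Sharpness follows by pairing the error equation with a single vector. Weak compactness, dual graph spaces and the second multiplier of the original proof are not needed. We also show that, for systems of constant rank, the rates can be obtained without constructing a flux corrector. This covers periodic and random divergence-form and Dirac operators together.

## 1. Introduction

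### 1.1. The question

The memoir [DGJ] treats homogenization as a problem in Hilbert space. After a unitary change of frame, the fine-scale operator becomes

$$J_{\rm mac}+\varepsilon^{-1}J_{\rm mic}+B,$$

where the two derivatives are skew-adjoint and $B$ is bounded. The memoir states four main results, which we letter A–D in order of appearance. Theorem A is the abstract homogenization theorem. Theorems B and C concern its applications, and Theorem D concerns its limitations.

In [DGJ], the limit, the rate, the high frequencies and the lower bound in Theorem A each have their own machinery. *How much of that machinery does the theorem need?* We show that the error equation and the spectral theorem suffice.

### 1.2. Main results

The following statements are informal; the indicated sections give all hypotheses and constants.

**Theorem 1** (Theorem A of [DGJ]; Sections 2–3).

1. *The fine-scale operator is invertible uniformly in $\varepsilon$. The effective coefficient is a Schur complement and the corrector is the corresponding block elimination. If the shift vanishes on fluctuations, neither depends on it* (Theorem 2.2).
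2. *The corrected resolvent error tends to zero for every macroscopic datum* (Theorem 3.2).
3. *Every approximate antiderivative of the residual bounds the error. A good gauge gives the rate $\varepsilon$, and without a gap the rate is controlled by spectral measures* (Theorem 3.3). *The rate $\varepsilon$ cannot be improved* (Theorem 3.4).

**Theorem 2** (Rates without a gauge; Section 4). *For stationary lifts of constant-rank systems, the error is controlled by the integrals $\int\min\{1,\varepsilon^2/|k|^2\}\,d\mu_g(k)$, where $\mu_g$ are the spectral measures of the fluctuating fields in the limit solution* (Theorem 4.2).

### 1.3. What is new and what is known

- *Theorem 1.* The statement, the axioms and the error identity for macroscopic data are due to [DGJ]. Our contribution is the proof. We extend their identity to a dense subspace of the whole Hilbert space, where it replaces two other arguments. We also show that the multiplier for the adjoint is superfluous, and that sharpness requires neither a gap nor a gauge.
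- *Theorem 2.* The resulting rates are known. See [BS, ZP] for periodic divergence-form operators, [BD, B] for periodic Dirac operators, and [GO, DGJ] for random media. Here a single matrix estimate replaces the separate periodic and random flux-corrector constructions of [DGJ].

No result of [DGJ] is used in the proofs. The table compares the two arguments.

| Step | In [DGJ] | Here |
|---|---|---|
| Invertibility | Estimates for three operators and their adjoints, with two multipliers (2.14, 2.15) | One lemma, one multiplier |
| Qualitative limit | Weak subsequence, identification of the limit, two energy arguments (2.18) | Identity (3.1) and density |
| Residual | Blockwise computation (Section 3.1) | $\Pi_0Gv=Lv$ |
| High frequencies | Gelfand triple, commutation relations, extension of resolvents by duality (2.2, 2.9, 3.19) | Identity (3.1) |
| Lower bound | Error identity in a gauge, then an expansion of the adjoint resolvent (3.26) | One Cauchy–Schwarz inequality |

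### 1.4. Relation to other operator-theoretic approaches

Testing with vectors $v+\varepsilon\Phi$, where $v$ lies in the kernel of the fast operator, is Kurtz's perturbed test function method [Ku]. Koke [Ko, Theorem 2.1] proves a related large-coupling limit for self-adjoint operators, by way of weak convergence. Schur complements as effective operators come from the theory of composites [Mi].

Our coercivity inequality is of T-coercivity type [BCC]. The surjectivity argument is the accretive version of the fact that a contraction and its adjoint have the same fixed vectors [SF]. Bounding an error from below by a tested residual is standard in a posteriori analysis [V].

Section 4 borrows three ideas: comparison with a reference medium, as in the Lippmann–Schwinger formalism [BL]; smoothness of kernel projections under constant rank [FM]; and translation in the fast variable [ZP], which [DGJ] also uses.

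### 1.5. Organization and reading guide

Part I contains the complete proof of Theorem 1. Part II is a supplement that treats the applications and records the scope of the results.

**Notational convention.** Hilbert spaces are complex. Orthogonal projections are denoted by $\Pi$, with the subscript of their range.

# Part I. The Framework

## 2. H-Systems and the Effective Operator

### 2.1. The axioms

**(H1)** *The Hilbert space.* We have an orthogonal sum $\mathcal H=\mathcal H_{\rm mac}\oplus\mathcal H_{\rm flu}\oplus\mathcal H_{\rm gra}$. Put $\mathcal P_0:=\mathcal H_{\rm mac}\oplus\mathcal H_{\rm flu}$.

**(H2)** *The derivatives.* The operators $J_{\rm mac}$ and $J_{\rm mic}$ are skew-adjoint, and $\ker J_{\rm mic}=\mathcal P_0$. The projection $\Pi_{\rm mac}$ preserves $\operatorname{dom}J_{\rm mac}$. On its domain, $J_{\rm mac}$ maps $\mathcal H_{\rm mac}$ into $\mathcal H_{\rm mac}$ and $\mathcal H_{\rm flu}$ into $\mathcal H_{\rm gra}$. The space $\mathcal H_{\rm flu}\cap\operatorname{dom}J_{\rm mac}$ is dense in $\mathcal H_{\rm flu}$.

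**(H3)** *The scaling.* The space $\mathcal D:=\operatorname{dom}J_{\rm mac}\cap\operatorname{dom}J_{\rm mic}$ is a core for $J_{\rm mic}$. There are a skew-adjoint $J$ and unitaries $S_\varepsilon$, equal to the identity on $\mathcal H_{\rm mac}$, such that $J_\varepsilon:=S_\varepsilon^{-1}JS_\varepsilon$ is the closure of $J_{\rm mac}+\varepsilon^{-1}J_{\rm mic}$ on $\mathcal D$.

**(S)** *The shift.* The orthogonal projection $\Pi_{\rm s}$ commutes with $S_\varepsilon$, $\Pi_{\rm mac}$ and $\Pi_{\rm flu}$. The optional condition **(S0)** is $\Pi_{\rm s}\Pi_{\rm flu}=0$.

**(H4)** *The material.* We have $\|M\|\le M_\square$ and $\operatorname{Re}\langle Mv,v\rangle\ge0$. There is an operator $T$, with $\|T\|\le\tau$, that commutes with $\Pi_{\rm mac}$ and $\Pi_{\rm flu}$. The forms $\operatorname{Re}\langle J_{\rm mac}v,Tv\rangle$ and $\operatorname{Re}\langle J_{\rm mic}v,Tv\rangle$ vanish on the respective domains. For some $c>0$ and $C\ge0$,

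$$\operatorname{Re}\langle Mv,Tv\rangle\ge c\|(I-\Pi_{\rm s})v\|^2-C\|\Pi_{\rm s}v\|^2\qquad(v\in\mathcal H).$$

These are the axioms of [DGJ] with two requirements removed: a multiplier $T'$ for $M^*$, and commutation of $T$ with $S_\varepsilon$. We assume (H1)–(H4) and (S) throughout. Fix $\alpha>0$ and set

$$B:=M+\alpha\Pi_{\rm s},\qquad A_\varepsilon:=J+S_\varepsilon MS_\varepsilon^{-1}+\alpha\Pi_{\rm s}=S_\varepsilon(J_\varepsilon+B)S_\varepsilon^{-1},$$

$$C_B:=M_\square+\alpha,\qquad C_A:=\frac2\alpha+\frac{2\tau}c+\frac{(C+\alpha\tau)^2}{\alpha c^2},\qquad C_*:=1+C_AC_B .$$

The constants $C_A$ and $C_*$ are those of [DGJ].

For $v,v'\in\operatorname{dom}J_{\rm mac}$, (H2) gives

$$\langle\Pi_{\rm mac}J_{\rm mac}v,v'\rangle=-\langle\Pi_{\rm mac}v,J_{\rm mac}\Pi_{\rm mac}v'\rangle=\langle J_{\rm mac}\Pi_{\rm mac}v,v'\rangle .$$

Thus $\mathcal H_{\rm mac}$ reduces $J_{\rm mac}$, and the part $J_0$ of $J_{\rm mac}$ in $\mathcal H_{\rm mac}$ is skew-adjoint.

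### 2.2. Invertibility and the Schur complement

**Lemma 2.1** (One multiplier suffices). *Let $X\subset\mathcal H$ be a closed subspace with $TX\subset X$. Let $Z$ be skew-adjoint in $X$, with $\operatorname{Re}\langle Zv,Tv\rangle=0$ on $\operatorname{dom}Z$. Put $B_X:=\Pi_XB|_X$. Then $Z+B_X$ is invertible, and its inverse has norm at most $C_A$.*

*Proof.* 1. *Coercivity.* Put $s:=\|\Pi_{\rm s}v\|$ and $C':=C+\alpha\tau$. By (H4), $\operatorname{Re}\langle Bv,v\rangle\ge\alpha s^2$ and

$$\operatorname{Re}\langle Bv,Tv\rangle\ge c\|v\|^2-cs^2-C's\|v\|\ge\frac c2\|v\|^2-\Big(c+\frac{C'^2}{2c}\Big)s^2 .$$

Hence $Q:=\frac2cT+\frac{2c^2+C'^2}{\alpha c^2}I$ satisfies

$$\operatorname{Re}\langle Bv,Qv\rangle\ge\|v\|^2,\qquad\|Q\|\le C_A.\tag{2.1}$$

For $v\in\operatorname{dom}Z$ we have $Qv\in X$ and $\operatorname{Re}\langle Zv,Qv\rangle=0$. So $\|v\|\le C_A\|(Z+B_X)v\|$, and the closed operator $Z+B_X$ is injective with closed range.

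2. *Surjectivity.* Let $v\in X$ be orthogonal to the range. Then $v\in\operatorname{dom}Z$ and $Zv=B_X^*v$, so $\langle(B_X+B_X^*)v,v\rangle=0$. Since $B_X+B_X^*\ge0$, this forces $0=(B_X^*+B_X)v=(Z+B_X)v$. By step 1, $v=0$. ∎

We apply the lemma to three choices of $(X,Z)$.

- The choice $(\mathcal H,J_\varepsilon)$ gives $R_\varepsilon:=(J_\varepsilon+B)^{-1}$. The condition on $Z$ holds on $\mathcal D$ and passes to the closure.
- The choice $(\mathcal H_{\rm flu},0)$ inverts $M_{ff}:=\Pi_{\rm flu}B|_{\mathcal H_{\rm flu}}$.
- The choice $(\mathcal P_0,J_0\oplus0)$ inverts $L:=(J_0\oplus0)+\Pi_0B|_{\mathcal P_0}$. The condition on $Z$ holds because $T$ preserves both summands. Put $R_0:=L^{-1}\Pi_0$.

Define the corrector, the effective coefficient and the effective operator by

$$K:=-M_{ff}^{-1}\Pi_{\rm flu}M\Pi_{\rm mac},\qquad M_0:=\Pi_{\rm mac}M(I+K)\Pi_{\rm mac},\qquad A_0:=J_0+M_0+\alpha\Pi_{\rm s}\ \text{ on }\mathcal H_{\rm mac}.$$

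**Theorem 2.2** (Effective operator). *The operators $A_\varepsilon$, $M_{ff}$, $A_0$ and their adjoints have inverses of norm at most $C_A$. The operator $M_0+\alpha\Pi_{\rm s}$ on $\mathcal H_{\rm mac}$ is the Schur complement of $M_{ff}$ in $\Pi_0B|_{\mathcal P_0}$, and*

$$R_0f=(I+K)A_0^{-1}f\qquad(f\in\mathcal H_{\rm mac}).\tag{2.2}$$

*Under (S0), $K$ and $M_0$ are independent of $\alpha$.*

*Proof.* By (S), $B$ and $M$ have the same off-diagonal blocks on $\mathcal H_{\rm mac}\oplus\mathcal H_{\rm flu}$. This identifies the Schur complement. It also shows that, for $f\in\mathcal H_{\rm mac}$, the two rows of $L(u+w)=f$ are equivalent to $w=Ku$ and $A_0u=f$. Hence $A_0$ is bijective, (2.2) holds, and $\|u\|\le\|u+w\|\le C_A\|f\|$.

The other inverses were obtained above, and taking adjoints preserves the bounds. Under (S0), $M_{ff}=\Pi_{\rm flu}M|_{\mathcal H_{\rm flu}}$ does not involve $\alpha$. ∎

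## 3. Qualitative and Quantitative Theory: One Identity

### 3.1. The error identity

With $K_\varepsilon:=S_\varepsilon KS_\varepsilon^{-1}$, the error operator on $\mathcal H_{\rm mac}$ is

$$E_\varepsilon f:=A_\varepsilon^{-1}f-(I+K_\varepsilon)A_0^{-1}f=S_\varepsilon(R_\varepsilon-R_0)f .$$

The equality follows from (2.2), because $S_\varepsilon$ fixes $\mathcal H_{\rm mac}$. We study $R_\varepsilon-R_0$ on all of $\mathcal H$. Put

$$G:=J_{\rm mac}+B,\qquad\mathcal D_0:=\mathcal P_0\cap\mathcal D=\operatorname{dom}J_0\oplus(\mathcal H_{\rm flu}\cap\operatorname{dom}J_{\rm mac}).$$

By (H2), $\Pi_0Gv=Lv$ for $v\in\mathcal D_0$.

**Lemma 3.1** (Error identity for general data). *For $v\in\mathcal D_0$ and $\Phi\in\mathcal D$,*

$$(R_\varepsilon-R_0)(Gv+J_{\rm mic}\Phi)=\varepsilon(\Phi-R_\varepsilon G\Phi).\tag{3.1}$$

*Proof.* Put $g:=Gv+J_{\rm mic}\Phi$. Since $\operatorname{ran}J_{\rm mic}\perp\mathcal P_0$, we have $\Pi_0g=Lv$, that is, $R_0g=v$. Since $J_{\rm mic}v=0$,

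$$(J_\varepsilon+B)(v+\varepsilon\Phi)=g+\varepsilon G\Phi .$$

Apply $R_\varepsilon$. ∎

**Theorem 3.2** (Qualitative homogenization). *As $\varepsilon\to0$, $R_\varepsilon\to R_0$ strongly on $\mathcal H$. In particular, $E_\varepsilon f\to0$ for every $f\in\mathcal H_{\rm mac}$.*

*Proof.* The right side of (3.1) is $O(\varepsilon)$, and $\|R_\varepsilon-R_0\|\le2C_A$. So it suffices to show that $G\mathcal D_0+J_{\rm mic}\mathcal D$ is dense.

Let $g$ be orthogonal to this space. As $\mathcal D$ is a core for $J_{\rm mic}$, we have $g\in\ker J_{\rm mic}=\mathcal P_0$. Hence $g\perp L\mathcal D_0$. By the density in (H2) and the boundedness of $L$ on $\mathcal H_{\rm flu}$, we get $g\perp\operatorname{ran}L=\mathcal P_0$. Thus $g=0$. ∎

### 3.2. Norm resolvent estimates

Call $f\in\mathcal H_{\rm mac}$ *regular* if $KA_0^{-1}f\in\operatorname{dom}J_{\rm mac}$, or equivalently $R_0f\in\mathcal D_0$. This is the standing domain condition of the quantitative results in [DGJ]. The *residual* is

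$$N_f:=f-GR_0f .$$

With $u=A_0^{-1}f$ and $w=Ku$, it equals $M_0u-M(u+w)-J_{\rm mac}w-\alpha\Pi_{\rm s}w$, which is the vector $\mathsf N_su$ of [DGJ]. Since $\Pi_0N_f=f-LR_0f=0$, it lies in $\mathcal H_{\rm gra}$.

A *spectral gap* means that $J_{\rm mic}$ is bounded below on its reducing subspace $\mathcal H_{\rm gra}$, and hence invertible there. Let $\eta$ be real and nonzero; under a gap, $\eta=0$ is also allowed. Put $\Phi_f^\eta:=(J_{\rm mic}-\eta)^{-1}N_f\in\mathcal H_{\rm gra}$. If $\mu_f$ is the spectral measure of $-iJ_{\rm mic}$ at $N_f$, then

$$J_{\rm mic}\Phi^\eta_f-N_f=\eta\Phi_f^\eta,\qquad\|\Phi_f^\eta\|^2=\int\frac{d\mu_f(\lambda)}{\lambda^2+\eta^2}.\tag{3.2}$$

Finally, write $P_r:=1_{[-r,r]}(-iJ_0)$ and $\|f\|_1:=\|f\|+\|J_0f\|$.

**Theorem 3.3** (Upper bounds).

(i) *(Arbitrary defect.) For regular $f$ and every $\Phi\in\mathcal D$, with $\varrho:=J_{\rm mic}\Phi-N_f$,*

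$$\|E_\varepsilon f\|\le\varepsilon C_*\|\Phi\|+C_A\big(\varepsilon\|J_{\rm mac}\Phi\|+\|\varrho\|\big).$$

*In the next two parts, $\mathcal H_{\rm src}\subset\mathcal H_{\rm mac}$ is a closed subspace, $a_1,a_2,a_3\ge0$, and $\kappa:=\varepsilon C_*a_1+C_A(\varepsilon a_2+a_3)$.*

(ii) *(Good gauge.) Suppose that each $f\in\mathcal H_{\rm src}$ is regular and admits $\Phi\in\mathcal D$ with*

$$\|\Phi\|\le a_1\|f\|,\qquad\|J_{\rm mac}\Phi\|\le a_2\|f\|,\qquad\|\varrho\|\le a_3\|f\| .$$

*Then $\|E_\varepsilon|_{\mathcal H_{\rm src}}\|\le\kappa$. For exact antiderivatives, $a_3=0$ and this is $O(\varepsilon)$.*

(iii) *(No gap required.) Suppose that every $P_r$ preserves $\mathcal H_{\rm src}$. Suppose that, for some $\eta$, each $f\in\mathcal H_{\rm src}\cap\operatorname{dom}J_0$ is regular, with $\Phi_f^\eta\in\operatorname{dom}J_{\rm mac}$ and*

$$\|\Phi_f^\eta\|\le a_1\|f\|_1,\qquad\|J_{\rm mac}\Phi_f^\eta\|\le a_2\|f\|_1,\qquad\|\eta\Phi_f^\eta\|\le a_3\|f\|_1 .$$

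*Then $\|E_\varepsilon f\|\le\kappa\|f\|_1$ for these $f$. Moreover, $\|E_\varepsilon|_{\mathcal H_{\rm src}}\|\le(1+r)\kappa+2C_AC_B/r$ for every $r>0$, and therefore*

$$\|E_\varepsilon|_{\mathcal H_{\rm src}}\|\le\kappa+2\sqrt{2C_AC_B\,\kappa}.$$

*Proof.* (i) We have $f=GR_0f+J_{\rm mic}\Phi-\varrho$, and $R_0\varrho=0$ because $\varrho\in\mathcal H_{\rm gra}$. By (3.1),

$$S_\varepsilon^{-1}E_\varepsilon f=\varepsilon\Phi-R_\varepsilon(\varepsilon B\Phi+\varepsilon J_{\rm mac}\Phi+\varrho).$$

Taking norms gives (i), and (ii) is immediate.

(iii) The first claim is (i) with $\Phi=\Phi_f^\eta$, by (3.2). For general $f\in\mathcal H_{\rm src}$, the spectral theorem gives

$$f=P_rf+J_0h,\qquad\|P_rf\|_1\le(1+r)\|f\|,\qquad h\in\operatorname{dom}J_0,\quad\|h\|\le\|f\|/r .$$

By (3.1) with $v=h$ and $\Phi=0$, we have $(R_\varepsilon-R_0)J_0h=-(R_\varepsilon-R_0)Bh$. Its norm is at most $2C_AC_B\|f\|/r$. Add the bound for $P_rf$ and optimize in $r$. ∎

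### 3.3. Sharpness

For $\Xi\in\mathcal D$, write $\|\Xi\|_G:=C_B\|\Xi\|+\|J_{\rm mac}\Xi\|$.

**Theorem 3.4** (Lower bound). *For regular $f$, every $\Xi\in\mathcal D$ and every $\varepsilon>0$,*

$$\varepsilon|\langle N_f,\Xi\rangle|\le\|E_\varepsilon f\|\,\big(\|J_{\rm mic}\Xi\|+\varepsilon\|\Xi\|_G\big).\tag{3.3}$$

*Hence $\liminf_{\varepsilon\to0}\varepsilon^{-1}\|E_\varepsilon f\|>0$ whenever $N_f\ne0$. If there is a gap and $\Xi_f:=-J_{\rm mic}^{-1}\Phi_f^0\in\operatorname{dom}J_{\rm mac}$, then*

$$\|E_\varepsilon f\|\ge\varepsilon\|\Phi_f^0\|-\varepsilon^2\|\Xi_f\|_G.\tag{3.4}$$

*Proof.* The vector $e:=(R_\varepsilon-R_0)f$ solves $(J_\varepsilon+B)e=N_f$. Therefore

$$\langle N_f,\Xi\rangle=\langle e,(B^*-J_{\rm mac}-\varepsilon^{-1}J_{\rm mic})\Xi\rangle,$$

and the Cauchy–Schwarz inequality gives (3.3). If $N_f\neq0$, density of $\mathcal D$ provides a $\Xi$ with $\langle N_f,\Xi\rangle\ne0$.

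For $\Xi=\Xi_f$ we have $\langle N_f,\Xi\rangle=\|\Phi_f^0\|^2$ and $\|J_{\rm mic}\Xi\|=\|\Phi_f^0\|$. Now (3.4) is trivial if $\Phi_f^0=0$, and otherwise follows from $x^2/(x+y)\ge x-y$. ∎

This completes the proof of Theorem 1.

**Remark 3.5** (Nothing is lost). The detailed statements behind Theorem A of [DGJ] also follow.

- Their high-frequency constant $C_{\rm hf}$ in Theorem 3.20 is at least $2C_*$. Ours is $2C_AC_B<2C_*$.
- Their remainder $C(f)$ in Theorem 3.26 is at least $C_AC_B\|\Xi_f\|_G$, because every exact antiderivative has norm at least $\|\Phi_f^0\|$. By (2.1), $C_AC_B\ge1$. So (3.4) implies their bound.
- If $T=I$ and $C=0$, take $Q=I/\min\{\alpha,c\}$ in (2.1), or $Q=I/c$ if $\Pi_{\rm s}=0$. This gives their improved values of $C_A$.
- Under (S0), $M_0$ inherits the two lower bounds in (H4). Indeed, $U=(I+K)u$ satisfies $\Pi_0MU=M_0u$, so $\langle M_0u,Yu\rangle=\langle MU,YU\rangle$ for $Y=I,T$. Also $\Pi_{\rm s}U=\Pi_{\rm s}u$ and $\|(I-\Pi_{\rm s})U\|\ge\|(I-\Pi_{\rm s})u\|$. If a multiplier $T'$ is given, the same argument applies to $M^*$, whose effective coefficient is $M_0^*$.

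# Part II. Applications and Limits

## 4. Rates Without a Gauge

Using Theorem 3.3 requires an antiderivative $\Phi$ for each model. We now show how to avoid that construction in the two main examples of [DGJ]. In this section, $\lesssim$ hides constants independent of $\varepsilon$ and of the datum.

### 4.1. Systems of constant rank

Let $\mathbb R^d$ act on a probability space $\Omega$ by $\omega\mapsto\omega+x$. The action is assumed measurable, measure-preserving, stochastically continuous and ergodic. Periodic media correspond to $\Omega=\mathbb T^d$. Put

$$\mathcal H=L^2(\mathbb R^d\times\Omega;\mathbb C^n),\qquad(S_\varepsilon v)(x,\omega)=v(x,\omega+x/\varepsilon),\qquad\Pi_{\rm mac}=\mathbb E .$$

Let $(\xi,k)$ be the joint spectral variables of translations in $x$ and in $\omega$. By ergodicity, $\mathcal H_{\rm mac}$ is the spectral subspace $\{k=0\}$.

Let $j(\xi)$ be a skew-Hermitian matrix, linear in $\xi$ and of constant rank for $\xi\neq0$. Set $J=J_{\rm mac}=j(\xi)$ and $J_{\rm mic}=j(k)$, with maximal domains. The projection $\pi(k)$ onto $\ker j(k)$ is smooth and homogeneous of degree zero for $k\ne0$. Put $\Pi_{\rm flu}=1_{k\ne0}\,\pi(k)$.

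Differentiating $j(k)\pi(k)=0$ in the direction $\xi$ gives $\pi(k)j(\xi)\pi(k)=0$ for $k\neq0$. Since the projections commute with cut-offs in $\xi$, (H1) and (H2) hold. Also $J_\varepsilon=j(\xi+k/\varepsilon)$, and the vectors of bounded spectral support form a common core. This gives (H3).

Let $R_\varepsilon^\circ:=(I+J_\varepsilon)^{-1}$ and $R_0^\circ:=(I+(J_0\oplus0))^{-1}\Pi_0$ be the resolvents of the reference medium $B=I$.

**Lemma 4.1** (The reference medium). *The symbol $F_\varepsilon(\xi,k)$ of $R_\varepsilon^\circ-R_0^\circ$ vanishes at $k=0$, and*

$$|F_\varepsilon(\xi,k)|\lesssim(1+|\xi|)\min\{1,\varepsilon/|k|\}.$$

*Proof.* At $k=0$ both resolvents have symbol $(I+j(\xi))^{-1}$. For $k\ne0$, we have $F_\varepsilon=(I+j(\zeta))^{-1}-\pi(k)$ with $\zeta=\xi+k/\varepsilon$. If $|k|\le2\varepsilon(1+|\xi|)$, the bound $|F_\varepsilon|\le2$ suffices.

Otherwise $|\zeta|\ge|k|/(2\varepsilon)$. By constant rank, the nonzero eigenvalues of $j(\zeta)$ have modulus $\gtrsim|\zeta|$. Hence

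$$|(I+j(\zeta))^{-1}-\pi(\zeta)|\lesssim\frac{\varepsilon}{|k|},\qquad|\pi(\zeta)-\pi(k)|=|\pi(k+\varepsilon\xi)-\pi(k)|\lesssim\frac{\varepsilon|\xi|}{|k|}.\qquad∎$$

For a mean-zero field $g\in L^2(\Omega)$ with spectral measure $\mu_g$, define

$$\delta_\varepsilon(g)^2:=\int\min\{1,\varepsilon^2/|k|^2\}\,d\mu_g(k)=2\varepsilon^2\int_\varepsilon^\infty\mu_g(|k|<r)\,\frac{dr}{r^3}.\tag{4.1}$$

**Theorem 4.2** (Gauge-free estimate). *Let $f\in\mathcal H_{\rm mac}$ and $U=R_0f$. Suppose that $(I-\mathbb E)(I-B)U$ is a finite sum $\sum_l g_l(\omega)h_l(x)$, with mean-zero $g_l\in L^2(\Omega;\mathbb C^n)$ and $h_l\in H^1(\mathbb R^d)$. Then*

$$\|E_\varepsilon f\|\lesssim\sum_l\delta_\varepsilon(g_l)\|h_l\|_{H^1}.$$

*Proof.* With $V:=I-B$, we have $R_\varepsilon=(I+R_\varepsilon V)R_\varepsilon^\circ$ and $R_0=R_0^\circ(I+VR_0)$. Therefore

$$R_\varepsilon-R_0=(I+R_\varepsilon V)(R_\varepsilon^\circ-R_0^\circ)(I+VR_0).$$

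The first factor is uniformly bounded. The last sends $f$ to $f+VU$, whose mean is annihilated by the middle factor. Apply Lemma 4.1 and Plancherel's theorem to each product $g_lh_l$. ∎

**Remark 4.3** (The rates). Since $\mu_g(\{0\})=0$, dominated convergence gives $\delta_\varepsilon(g)\to0$ without any mixing assumption. On the torus, $\mu_g$ is supported in $|k|\ge2\pi$, so $\delta_\varepsilon(g)\lesssim\varepsilon$. If $\mu_g(|k|<r)\lesssim r^\gamma$ for small $r$, then (4.1) gives, for small $\varepsilon$,

$$\delta_\varepsilon(g)\lesssim\varepsilon^{\gamma/2}\ \ (0<\gamma<2),\qquad\varepsilon(\log1/\varepsilon)^{1/2}\ \ (\gamma=2),\qquad\varepsilon\ \ (\gamma>2).$$

A field with finite range of dependence has integrable covariance, hence bounded spectral density, so $\gamma=d$.

### 4.2. Divergence-form operators

Let $a(\omega)$ be real, bounded and uniformly elliptic. Take

$$J(u,p)=(\nabla\cdot p,\nabla u),\qquad M=\operatorname{diag}(0,a^{-1}),\qquad\Pi_{\rm s}(u,p)=(u,0),\qquad\alpha=1,\qquad T=I .$$

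The symbol has rank two, and (S) and (H4) hold. Write $g^\varepsilon(x):=g(\omega+x/\varepsilon)$. Then $A_\varepsilon^{-1}(f,0)=(u_\varepsilon,-a^\varepsilon\nabla u_\varepsilon)$, where $u_\varepsilon-\nabla\cdot a^\varepsilon\nabla u_\varepsilon=f$.

The Lax–Milgram lemma gives mean-zero curl-free fields $g_l$ such that $a(e_l+g_l)$ is divergence-free [JKO]. Write $a(e_l+g_l)=a_{\rm hom}e_l+b_l$ with $\mathbb Eb_l=0$. Let $u_0-\nabla\cdot a_{\rm hom}\nabla u_0=f$, so that $\|u_0\|_{H^2}\lesssim\|f\|$. The field

$$U=\Big(u_0,\,-\sum_l a(e_l+g_l)\,\partial_lu_0\Big)$$

lies in $\mathcal P_0$, and $\Pi_0BU=(u_0,-\nabla u_0)$. Hence $LU=(f,0)$. Moreover, $(I-\mathbb E)(I-B)U=\sum_l(0,g_l-b_l)\,\partial_lu_0$. Theorem 4.2 gives, in $L^2(\mathbb R^d\times\Omega)$,

$$\|u_\varepsilon-u_0\|+\Big\|\nabla u_\varepsilon-\sum_l(e_l+g_l^\varepsilon)\partial_lu_0\Big\|\lesssim\sum_l\big(\delta_\varepsilon(g_l)+\delta_\varepsilon(b_l)\big)\|f\|.\tag{4.2}$$

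If $a$ has finite range of dependence, then $\gamma=d$. For $d=1$ this holds because $b_1=0$ and $g_1=a_{\rm hom}/a-1$. For $d\ge2$ we use the same probabilistic input as [DGJ]. By [GO, Corollary 1], for such $a$, symmetric or not, the Gaussian averages of $g_l$ and $b_l$ at scale $R\ge1$ have variance $O(R^{-d})$. That variance is $\int e^{-R^2|k|^2}d\mu\ge e^{-1}\mu(|k|<1/R)$.

### 4.3. Dirac operators

Let $d=2$, let $m$ and $\beta\neq0$ be real, and let $\rho\in W^{2,\infty}$ be real-valued. With the Pauli matrices $\sigma_l$ and $\sigma=(\sigma_1,\sigma_2)$, put

$$H_\varepsilon=-i\sigma\cdot\nabla+(m+\beta\Delta)\sigma_3+\varepsilon^{-1}\rho W^\varepsilon,\qquad H_0=-i\sigma\cdot\nabla+(m+\beta\Delta)\sigma_3+\beta^{-1}\rho^2\Theta .$$

Here $W$ is the divergence of a bounded, Hermitian, mean-zero, curl-free stationary field $(\phi_1,\phi_2)$, and $\Theta=\mathbb E\Gamma$ with $\Gamma=\sum_l\phi_l\sigma_3\phi_l$. In the random case we assume that $W$ is bounded. On the torus, any Hermitian mean-zero $W\in L^p$ with $p>2$ is allowed, since $\phi=\nabla\Delta^{-1}W\in W^{1,p}\subset L^\infty$. Both operators are self-adjoint on $H^2$ by the Kato–Rellich theorem.

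We use the first-order system introduced in [DGJ]. Put $\Psi_l=\rho\phi_l$ and $\tilde m=m\sigma_3-\sum_l(\partial_l\rho)\phi_l+\beta^{-1}\rho^2\Gamma$. For $u,q_1,q_2\in\mathbb C^2$, set

$$J(u,q)=(\sigma\cdot\nabla u+\nabla\cdot q,\nabla u),\qquad M(u,q)=\Big(i\tilde mu-\beta^{-1}\sum_l\Psi_l\sigma_3q_l,\ \big(\beta^{-1}\sigma_3(\Psi_lu+iq_l)\big)_l\Big),$$

$$\Pi_{\rm s}(u,q)=(u,0),\qquad T(u,q)=i\beta(-\sigma_3u,\sigma_3q).$$

The kernel of $j(k)$ is $\{(0,q):k\cdot q=0\}$, so the rank is four and (S) holds. The matrices $M$ and $T$ are skew-Hermitian, and $T$ anticommutes with $j(\xi)$. For $v=(u,q)$,

$$\operatorname{Re}\langle Mv,Tv\rangle=\|q\|^2+O(\|u\|\|q\|+\|u\|^2).$$

So (H4) holds with $c=1/2$.

Let $u_\varepsilon=(H_\varepsilon-i\alpha)^{-1}f$ and $u_0=(H_0-i\alpha)^{-1}f$. Substitution gives

$$A_\varepsilon^{-1}(if,0)=(u_\varepsilon,\ i\beta\sigma_3\nabla u_\varepsilon+i\rho\phi^\varepsilon u_\varepsilon),\qquad U=R_0(if,0)=(u_0,\ i\beta\sigma_3\nabla u_0).$$

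The second formula uses $\Pi_{\rm flu}BU=0$, which holds because $\phi$ is curl-free.

The field $(I-\mathbb E)(I-B)U=-(M-\mathbb EM)U$ is a sum of products. Each is an entry of $\phi$ or $\Gamma-\Theta$ times a component of $\rho u_0$, $\rho^2u_0$, $\rho\nabla u_0$ or $u_0\nabla\rho$. These components have $H^1$ norm $\lesssim\|u_0\|_{H^2}\lesssim\|f\|$. Theorem 4.2 gives, in $L^2(\mathbb R^2\times\Omega)$,

$$\|u_\varepsilon-u_0\|+\|\nabla u_\varepsilon-\nabla u_0+\beta^{-1}\rho\sigma_3\phi^\varepsilon u_0\|\lesssim\big(\delta_\varepsilon(\phi)+\delta_\varepsilon(\Gamma-\Theta)\big)\|f\|.\tag{4.3}$$

The $L^2$ estimate extends to every $z\notin\mathbb R$. Indeed, the resolvent difference at $z$ is the difference at $i\alpha$ multiplied by $I+(z-i\alpha)(H_\varepsilon-z)^{-1}$ on the left and by $I+(z-i\alpha)(H_0-z)^{-1}$ on the right. Both factors are uniformly bounded, and the right one is deterministic.

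### 4.4. Back to the physical operators

On the torus, (4.2) and (4.3) are averages over the phase $y\in Y=[-\frac12,\frac12)^d$. One translation argument removes the average in both examples.

**Lemma 4.4** (A fixed phase). *In either periodic example, let $A^y=J+B(x,y+x/\varepsilon)$ on $L^2(\mathbb R^d;\mathbb C^n)$. Put $v^y=(A^y)^{-1}(f,0)$ and $U=R_0(f,0)$. Then*

$$\Big\|v^0-\int_YU(\cdot-\varepsilon y,\cdot/\varepsilon)\,dy\Big\|_{L^2(\mathbb R^d)}\lesssim\varepsilon\|f\| .$$

*Proof.* The inequalities in (H4) hold pointwise, so the proof of Lemma 2.1 gives $\|(A^y)^{-1}\|\le C_A$. Hence $\|(A^y)^{-1}Jv\|\le C_*\|v\|$ on $\operatorname{dom}J$. In both examples,

$$\big(f(\cdot+\varepsilon y)-f,\,0\big)=J(0,q),\qquad q:=\varepsilon y\int_0^1f(\cdot+s\varepsilon y)\,ds .$$

Since $B$ is Lipschitz in its first argument, $A^y\big(v^0(\cdot+\varepsilon y)-v^y\big)=J(0,q)+O(\varepsilon\|f\|)$ in $L^2$. Thus $\|v^0(\cdot+\varepsilon y)-v^y\|\lesssim\varepsilon\|f\|$.

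By Theorem 4.2, $\int_Y\|v^y-U(\cdot,y+\cdot/\varepsilon)\|\,dy\lesssim\varepsilon\|f\|$. Combine the two bounds, translate by $-\varepsilon y$, and average in $y$. ∎

The Steklov average $h\mapsto\int_Yh(\cdot-\varepsilon y)\,dy$ changes $h$ by $O(\varepsilon\|\nabla h\|)$. So at phase zero, (4.3) holds in $L^2(\mathbb R^2)$ with right side $O(\varepsilon\|f\|)$. The same is true of (4.2), with $\partial_lu_0$ replaced by its Steklov average. These are the periodic norm-resolvent and corrector estimates of [DGJ, Theorems B(i) and C(i)].

## 5. Summary and Scope

Theorem A of [DGJ] follows in full from the inequality (2.1), the identity (3.1) and the test (3.3). Lemma 4.1 then gives the periodic and annealed resolvent rates of their Theorems B and C without a gauge. Its proof uses Fourier variables and constant rank, so it is not point-free and is not asserted under (H1)–(H4) alone.

We have not reproved the spectral consequences in Theorem B(i), the one-dimensional lower bound in Theorem C(iii), or Theorem D. None of these is part of Theorem A.

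## References

[B] G. Bal, *Homogenization theory of topological Anderson insulators: genuine gaps and pseudo-gaps*, arXiv:2610.38150.

[BD] G. Bal and T. Dang, *Topological Anderson insulators by homogenization theory*, Comm. Partial Differential Equations 49 (2024), and its corrigendum.

[BS] M. Sh. Birman and T. A. Suslina, *Second order periodic differential operators. Threshold properties and homogenization*, St. Petersburg Math. J. 15 (2004).

[BCC] A.-S. Bonnet-Ben Dhia, L. Chesnel and P. Ciarlet Jr., *T-coercivity for scalar interface problems between dielectrics and metamaterials*, ESAIM Math. Model. Numer. Anal. 46 (2012).

[BL] S. Brisard and F. Legoll, *Periodic homogenization using the Lippmann–Schwinger formalism*, arXiv:1411.0330.

[DGJ] T. Dang, Y. Gorb and S. Jiménez Bolaños, *A point-free theory of quantitative homogenization*, arXiv:2608.05077.

[FM] I. Fonseca and S. Müller, *A-quasiconvexity, lower semicontinuity, and Young measures*, SIAM J. Math. Anal. 30 (1999).

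[GO] A. Gloria and F. Otto, *The corrector in stochastic homogenization: optimal rates, stochastic integrability, and fluctuations*, arXiv:1510.08290.

[JKO] V. V. Jikov, S. M. Kozlov and O. A. Oleinik, *Homogenization of Differential Operators and Integral Functionals*, Springer, 1994.

[Ko] C. Koke, *Large coupling convergence beyond definiteness*, arXiv:2601.18055.

[Ku] T. G. Kurtz, *A limit theorem for perturbed operator semigroups with applications to random evolutions*, J. Funct. Anal. 12 (1973), 55–67.

[Mi] G. W. Milton, *The Theory of Composites*, Cambridge University Press, 2002.

[SF] B. Sz.-Nagy and C. Foias, *Harmonic Analysis of Operators on Hilbert Space*, North-Holland, 1970.

[V] R. Verfürth, *A Posteriori Error Estimation Techniques for Finite Element Methods*, Oxford University Press, 2013.

[ZP] V. V. Zhikov and S. E. Pastukhova, *Operator estimates in homogenization theory*, Russian Math. Surveys 71 (2016).
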